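# Explosion, extinction and coming down from infinity for branching processes with competition and collisions in a Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leman and Pardo computed the law of the extinction time of a logistic branching process in a Brownian environment, assuming a logarithmic moment and almost sure extinction. Foucart and Vidmar extended the formula to non-explosive branching processes with collisions, and left the classification of the boundary ∞ open. We give that classification, in an arbitrary Lévy environment. Explosion, extinction and coming down from infinity are each decided by an exact integral test, and none of the tests involves the environment. For logistic competition we obtain a necessary and sufficient condition for almost sure extinction. In a Brownian environment we find the Laplace transforms of the passage times and of the explosion time, with no moment, extinction or non-explosion hypothesis.

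## 1. Introduction

### 1.1 The model

Fix a branching mechanism and a collision mechanism,

$$\Psi(x)=-bx+\gamma^2x^2+\int_0^\infty(e^{-xy}-1+xy\mathbf 1_{y\le1})\,\mu(dy),$$

$$\Sigma(x)=cx+\tfrac12\sigma^2x^2+\int_0^\infty(e^{-xy}-1+xy)\,\eta(dy).$$

Here $b\in\mathbb R$, $c,\gamma,\sigma\ge0$, $\int(1\wedge y^2)\mu(dy)<\infty$, $\int(y\wedge y^2)\eta(dy)<\infty$ and $\Sigma\not\equiv0$. The *environment* $S$ is any Lévy process whose Lévy measure $\nu$ is carried by $(-1,\infty)$. Consider

$$\begin{aligned}dZ_t={}&(bZ_t-cZ_t^2)\,dt+\sqrt{2\gamma^2Z_t}\,dB_t+\sigma Z_t\,dB'_t+Z_{t-}\,dS_t\\&+\int_0^{Z_{t-}}\!\!\int_{(0,1]}y\,\tilde N(dt,da,dy)+\int_0^{Z_{t-}}\!\!\int_{(1,\infty)}y\,N(dt,da,dy)+\int_0^{Z_{t-}^2}\!\!\int_0^\infty y\,\tilde N'(dt,da,dy).\end{aligned}\tag{1}$$

The processes $B,B'$ are Brownian motions, and $N,N'$ are Poisson measures with intensities $dt\,da\,\mu(dy)$ and $dt\,da\,\eta(dy)$. A tilde denotes compensation. All five noises are independent.

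By [15, Theorem 1], equation (1) has a unique non-negative strong solution up to explosion. It is strong Markov and absorbed at $0$. Write $\mathbb P_z$ for its law started from $z$, and put

$$T_a=\inf\{t:Z_t\le a\},\qquad \tau_a=\inf\{t:Z_t\ge a\},\qquad \zeta=\lim_{n\to\infty}\tau_n .$$

We set $Z_t=\infty$ for $t\ge\zeta$. The model of Leman and Pardo [11] is the case $\eta=0$, $S=0$, in which $\sigma B'$ is the Brownian environment.

Define

$$s(x)=\exp\int_1^x\frac{\Psi(y)}{\Sigma(y)}\,dy,\qquad m(x)=\frac1{\Sigma(x)s(x)},\qquad M=\int_0^1m(x)\,dx,$$

$$I=\iint_{0<x<y<1}m(x)s(y)\,dx\,dy,\qquad J=\iint_{0<y<x<1}m(x)s(y)\,dx\,dy .$$

Grey's condition is

$$\Psi(x)>0\text{ for large }x\quad\text{and}\quad\int^\infty\frac{dx}{\Psi(x)}<\infty.\tag{G}$$

### 1.2 Previously known results

**Brownian environment.** Let $c>0$, $\eta=0$ and $S=0$. Following Lambert [10], Leman and Pardo [11, Theorem 1.6] express $\mathbb E_ze^{-\lambda T_a}$ through a Riccati equation and compute $\mathbb E_zT_0$. They assume $\int^\infty\log y\,\mu(dy)<\infty$ and $T_0<\infty$ a.s. They obtain almost sure extinction and the Feller property on $[0,\infty]$ under (G) and $\int^\infty y\,\mu(dy)<\infty$, and conjecture that much weaker conditions suffice.

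**No environment.** For $\Sigma(x)=cx$ and $S=0$, Foucart [5] proved that explosion is possible exactly when $M<\infty$, and classified the boundary $\infty$. The extinction and explosion times in this case are studied in [6].

**Collisions.** For general $\Sigma$ and $S=0$, Foucart and Vidmar [8] determined which boundaries are attracting. *Assuming non-explosion*, they computed $\mathbb E_ze^{-\lambda T_a}$, proved a Laplace duality, and showed that extinction is possible exactly under (G). For non-explosion they give two sufficient conditions, $M=\infty$ and $\int_0dx/|\Psi(x)|=\infty$. They explicitly leave the classification of $\infty$ open [8, §1.4].

**Lévy environment.** Leman and Pardo [12] proved extinction and coming down from infinity under a first moment assumption on $\mu$. Ma and Zhou [14] gave sufficient conditions for explosion and for non-explosion, which are sharp for stable $\mu$ and power-law competition. Explosion without competition is studied in [2].

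Discrete analogues appear in [1, 3]. A different dual family, with nonlinear drift in place of collisions, is studied in [7].

### 1.3 New results

**Theorem A.** For every environment $S$ and every $z\in(0,\infty)$:

1. $\mathbb P_z(\zeta<\infty)>0$ if and only if $I<\infty$.
2. $\mathbb P_z(T_0<\infty)>0$ if and only if (G) holds.

Let $U$, with law $\mathbb P^x$ when $U_0=x>0$, be the solution absorbed at $0$ of

$$dU_t=-\Psi(U_t)\,dt+\sqrt{2\Sigma(U_t)}\,dB_t+U_{t-}\,dS_t.\tag{2}$$

**Theorem B.** For every environment $S$ there is a Feller process $\bar Z$ on $[0,\infty]$ such that

$$\mathbb E_z\,e^{-x\bar Z_t}=\mathbb E^x e^{-zU_t},\qquad x\in(0,\infty),\ z\in[0,\infty].\tag{3}$$

For $z=\infty$ the right side means $\mathbb P^x(U_t=0)$. Started from $z<\infty$ and killed on reaching $\infty$, the process $\bar Z$ has the law of $Z$ killed at $\zeta$. Moreover:

1. If $J<\infty$, then $\mathbb P_z(\bar Z_t<\infty)=1$ for all $t>0$ and $z\in[0,\infty]$. If $J=\infty$, then $\infty$ is absorbing.
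2. The hitting time $\bar T_0$ of $0$ satisfies $\mathbb P_z(\bar T_0\le t)=\lim_{x\to\infty}\mathbb E^xe^{-zU_t}$. If (G) holds and $J<\infty$, then $\sup_{z\in[0,\infty]}\mathbb E_ze^{\theta\bar T_0}<\infty$ for some $\theta>0$.
3. For the original process, $\sup_{z<\infty}\mathbb E_zT_0<\infty$ if and only if (G) holds, $I=\infty$ and $J<\infty$.

When $I=\infty$, $\bar Z$ is the unique Feller extension of $Z$ to $[0,\infty]$. In general it is the limit of the processes obtained by deleting the very large branching jumps. In every Lévy environment, its boundary $\infty$ has the following type.

| | $J<\infty$ | $J=\infty$ |
|---|---|---|
| $I=\infty$ | entrance | natural |
| $I<\infty$ | regular, with zero time spent at $\infty$ | exit |

The conjecture of Leman and Pardo therefore holds in the following sharp form.

**Corollary C.** Let $c>0$, with $\Psi,\sigma,\eta$ and $S$ arbitrary. Then $J<\infty$, and explosion is possible if and only if $M<\infty$. The following are equivalent:

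- (a) $\mathbb P_z(T_0<\infty)=1$ for some $z>0$.
- (b) Condition (G) holds and $M=\infty$.
- (c) $\sup_{z<\infty}\mathbb E_ze^{\theta T_0}<\infty$ for some $\theta>0$.

If $M=\infty$, with or without (G), then $Z$ extends to a Feller process on $[0,\infty]$, and $\lim_{a\to\infty}\liminf_{z\to\infty}\mathbb P_z(T_a<t)=1$ for all $t>0$.

The last theorem takes $S=0$, which still includes the Brownian environment. Put

$$z_*=\limsup_{x\to\infty}\frac{\max(-\Psi(x),0)}{\Sigma(x)}<\infty .$$

This number is $0$ if $\sigma>0$ or if (G) holds. If $z_*>0$, a process started above $z_*$ stays above it [8, Proposition 2.2].

**Theorem D.** Let $S=0$ and $\lambda>0$. The Riccati equation

$$w'+w^2=\frac{\lambda+\Psi w}{\Sigma}\quad\text{on }(0,\infty)\tag{4}$$

has a smallest non-negative solution $w^+$ and a largest non-positive solution $w^-$. Put $u^\pm(x)=\exp\int_1^xw^\pm$.

1. For $z\ge a>z_*$,
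$$\mathbb E_ze^{-\lambda T_a}=\frac{h_\lambda(z)}{h_\lambda(a)},\qquad h_\lambda(z)=z\int_0^\infty e^{-zx}\,\frac{w^+(x)u^+(x)}{s(x)}\,dx .$$
If $z_*=0$, this also holds for $a=0<z$ with $h_\lambda(0):=h_\lambda(0+)$, which is finite exactly under (G).
2. If $I<\infty$, then $\int_0^\infty mu^-<\infty$, and for $z>0$,
$$\mathbb E_ze^{-\lambda\zeta}=\frac{\int_0^\infty(1-e^{-zx})\,m(x)u^-(x)\,dx}{\int_0^\infty m(x)u^-(x)\,dx}.$$
3. If (G) holds, $I=\infty$ and $J<\infty$, then for $z\in(0,\infty]$,
$$\mathbb E_z\bar T_0=\int_0^\infty s(y)\int_y^\infty m(x)(1-e^{-zx})\,dx\,dy<\infty .$$

**What is new.** The explosion test and the classification of $\infty$ for general $\Sigma$ are new already when $S=0$, and they answer the question left in [8]. Their independence of the environment is also new. In a Lévy environment, Corollary C replaces the first moment assumption of [12], for logistic competition, by an exact condition.

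When $S=0$ and the process does not explode, Theorem A(2), identity (3) and Theorem D(1) are due to [8]. Theorem D adds the explosive case and the law of the explosion time. When the environment has jumps, we describe the extinction time through $U$, and do not reduce it to an ordinary differential equation.

**Examples.** The conclusions below hold in every environment.

*Logistic competition.* Let $c>0$ and $\eta=0$. Then $\Psi(x)/\Sigma(x)-\Psi(x)/(cx)$ is bounded on $(0,1]$, so $M=\infty$ is equivalent to Foucart's condition

$$\int_0^1\frac1x\exp\Big(\int_x^1\frac{\Psi(y)}{cy}\,dy\Big)dx=\infty .$$

The log-moment condition implies this but is not necessary. If $\mu(y,\infty)\sim\alpha/\log y$, the exponential equals $(\log 1/x)^{-\alpha/c+o(1)}$. Under (G), extinction is then certain for $\alpha<c$, while explosion is possible for $\alpha>c$.

*Stable collisions.* Let $\Sigma(x)=x^{1+\alpha}$ and $\Psi(x)=\gamma^2x^2-\kappa x^\alpha$, with $0<\alpha<1$ and $\kappa>0$. Near $0$ we have $s\asymp x^{-\kappa}$ and $m\asymp x^{\kappa-1-\alpha}$. So $\infty$ is an entrance for $\kappa\le\alpha$, regular for $\alpha<\kappa<1$, and an exit for $\kappa\ge1$.

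*Beyond the known sufficient conditions.* Let $c=0$, $\Phi(x)=\Sigma(x)/x$ and $\Psi=-\Phi$. Then $s=1/x$, $m=1/\Phi$ and $J=\infty$. If $\eta(y,\infty)\sim y^{-2}\log^{p-1}y$ with $p>1$, then $\Phi(x)\asymp x\log^p(1/x)$ near $0$. Explosion is possible exactly when $p>2$. For $1<p\le2$ the boundary is natural, although both sufficient conditions of [8] fail.

**Method.** The duality of generators comes from [5, 8, 9], and the construction of an extension by truncation from [5, 7]. Writing eigenfunctions as Laplace transforms follows [8, 10]. Lyapunov criteria for related processes are developed in [13, 14]. Our main observation is that exact Lyapunov functions can be chosen among bounded Bernstein functions, and that on such functions the environment acts like a term of order zero.

## 2. Preliminaries

The letter $C$ denotes constants. The functions $\Psi,\Sigma$ are continuous and convex, vanish at $0$, and are smooth on $(0,\infty)$. On $(0,\infty)$ we have $\Sigma>0$ and

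$$cx\le\Sigma(x)\le Cx(1+x),\qquad -C(1+x)\le\Psi(x)\le Cx(1+x).$$

In particular $\int_0dx/\Sigma(x)=\infty$.

Call a jump of $S$ *large* if its modulus exceeds $1/2$, and let $\bar\nu<\infty$ be the rate of large jumps. The generator of $Z$ is $\mathcal L=\mathcal L_0+\mathcal E$, where

$$\begin{aligned}\mathcal L_0f(z)={}&(bz-cz^2)f'(z)+(\gamma^2z+\tfrac12\sigma^2z^2)f''(z)\\&+z\!\int\big(f(z+y)-f(z)-yf'(z)\mathbf 1_{y\le1}\big)\mu(dy)+z^2\!\int\big(f(z+y)-f(z)-yf'(z)\big)\eta(dy),\\ \mathcal Ef(z)={}&\beta zf'(z)+\tfrac12\rho^2z^2f''(z)+\int\big(f(z+zy)-f(z)-yzf'(z)\mathbf 1_{|y|\le1/2}\big)\nu(dy).\end{aligned}$$

Here $\beta$ and $\rho$ are the drift and Gaussian coefficients of $S$.

Let $f$ be bounded and $C^2$ on $(0,\infty)$, let $\lambda\in\mathbb R$, and let $T=t\wedge T_a\wedge\tau_n$ with $a>0$. Itô's formula gives

$$\mathbb E_z[e^{-\lambda T}f(Z_T)]=f(z)+\mathbb E_z\int_0^Te^{-\lambda r}(\mathcal Lf-\lambda f)(Z_r)\,dr.\tag{5}$$

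If $f$ is $C^2$ on $[0,\infty)$, we may take $a=0$ or omit $T_a$. If $S=0$, there are no negative jumps, and $f$ need only be bounded and $C^2$ on $[a,\infty)$.

Write $e_x(z)=e^{-xz}$. Since $\mathcal Le_1$ is bounded, martingale convergence shows that $Z_{\zeta-}=\infty$ on $\{\zeta<\infty\}$. Quasi-left-continuity then gives $T_a\uparrow T_0$ as $a\downarrow0$.

Put $\phi_z(x)=ze^{-xz}/s(x)$. Direct computation gives

$$\mathcal L_0e_x(z)=\big(z\Psi(x)+z^2\Sigma(x)\big)e^{-xz},\qquad m(x)\,\mathcal L_0e_x(z)=-\phi_z'(x).\tag{6}$$

For fixed $z>0$, the integrals defining $\mathcal L_0e_x(z)$ converge absolutely, with bound $C(1+x^2)e^{-xz}$. So $\mathcal L_0$ may be applied under the integral sign in a Laplace transform, at any $z>0$ interior to its domain of convergence. For finite measures the same is true of $\mathcal E$, by (7) below.

Let $\mathcal B$ be the class of functions

$$F(z)=\int(1-e^{-xz})\,\pi(dx),\qquad \pi\text{ a finite measure on }(0,\infty).$$

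Such an $F$ is non-decreasing and concave, $F(0)=0$, and $F(\infty)$ is the mass of $\pi$.

**Lemma 1.** There is $K\ge1$, depending only on $S$, such that every $F\in\mathcal B$ satisfies

$$-KF\le\mathcal EF\le KF(\infty).$$

If $S$ has no large jumps, then also $\mathcal EF\le KF$.

*Proof.* Let $\mathcal E_0$ be $\mathcal E$ without the large jumps. Taylor's formula gives

$$|\mathcal E_0f(z)|\le C\Big(z|f'(z)|+\sup_{z/2\le y\le2z}y^2|f''(y)|\Big).\tag{7}$$

The inequalities $ye^{-y}\le1-e^{-y}$ and $y^2e^{-y}\le2(1-e^{-y})$ give $zF'\le F$ and $z^2|F''|\le2F$. Also $F(2z)\le2F(z)$. Hence $|\mathcal E_0F|\le5CF$. The contribution of the large jumps lies between $-\bar\nu F(z)$ and $\bar\nu F(\infty)$. ∎

Our test functions are built from

$$G_{p,q}(z)=\int_p^q(1-e^{-xz})\,m(x)\,dx .$$

By (6), for $0<p<q<\infty$,

$$\mathcal L_0G_{p,q}(z)=\phi_z(q)-\phi_z(p).\tag{8}$$

Finally, the finiteness of $I$ or $J$ is unchanged if the upper limit $1$ is replaced by $\delta\in(0,1)$. Indeed, finiteness of the truncated $I$ forces $\int_0m<\infty$, and finiteness of the truncated $J$ forces $\int_0s<\infty$. In each case the omitted region then has a finite integral.

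## 3. Explosion: proof of Theorem A(1)

**Lemma 2.** If $I=\infty$, or if $\mu$ has bounded support, then $Z$ does not explode.

*Proof.* We claim that there is a constant $C$ with the following property. For each $\delta\in(0,1)$ there are functions $F\in\mathcal B$, with $\pi$ carried by $(0,\delta]$ and $F(\infty)$ arbitrarily large, such that

$$\mathcal L_0F\le C(1+F).$$

If $I=\infty$, take $F=\int_\varepsilon^\delta s(y)G_{\varepsilon,y}\,dy$. By (8),

$$\mathcal L_0F(z)\le\int_\varepsilon^\delta ze^{-yz}\,dy\le1,$$

and $F(\infty)=\iint_{\varepsilon<x<y<\delta}m(x)s(y)\,dx\,dy\to\infty$ as $\varepsilon\to0$.

If $\mu$ has bounded support, then $\Psi(x)\ge-Cx$. Take $F=L(1-e_\delta)$ with $L$ large. By (6), $\mathcal L_0F(z)\le CL\delta ze^{-\delta z}\le CF(z)$. This proves the claim.

Suppose first that $S$ has no large jumps. With $\lambda=C+K$, Lemma 1 gives $\mathcal L(1+F)\le\lambda(1+F)$. By (5),

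$$e^{-\lambda t}F(n)\,\mathbb P_z(\tau_n\le t)\le1+F(z)\le1+\delta zF(\infty).$$

Letting $n\to\infty$ gives $\mathbb P_z(\zeta\le t)\le e^{\lambda t}(\delta z+1/F(\infty))$. The right side can be made arbitrarily small.

In general, large jumps occur at the times of a Poisson process, and each multiplies $Z$ by a finite positive factor. Between these times $Z$ solves the equation without large jumps. The strong Markov property completes the proof. ∎

Now suppose $I<\infty$. Then $M<\infty$. Since $m=1/(s\Sigma)$ and $\int_0dx/\Sigma=\infty$, there is a sequence $p\to0$ along which $1/s(p)\to0$. Passing to the limit in (8) gives $\mathcal L_0G_{0,y}(z)=\phi_z(y)$. Therefore

$$F=\int_0^\delta s(y)G_{0,y}\,dy\in\mathcal B\qquad\text{satisfies}\qquad\mathcal L_0F(z)=1-e^{-\delta z}.$$

As $\delta\to0$ we have $F(\infty)\to0$. Fix $\delta$ with $KF(\infty)\le\frac12-e^{-1}$ and put $a=1/\delta$. By Lemma 1, $\mathcal LF\ge\frac12$ on $[a,\infty)$. For $z>a$, formula (5) yields

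$$\tfrac12\mathbb E_z[t\wedge T_a\wedge\tau_n]+\big(F(\infty)-F(a)\big)\mathbb P_z(T_a\le t\wedge\tau_n)\le F(\infty)-F(z).$$

Let $t,n\to\infty$. We find that $T_a\wedge\zeta<\infty$ a.s. and, since $F(z)>F(a)$, that $\mathbb P_z(T_a<\infty)<1$. So explosion has positive probability from every $z>a$.

By Lemma 2, $\mu$ must then have unbounded support. From any $z>0$, a branching jump larger than $a$ therefore occurs before $\zeta$ with positive probability. The strong Markov property gives $\mathbb P_z(\zeta<\infty)>0$. ∎

## 4. Extinction: proof of Theorem A(2)

**Suppose (G) fails.** Put $\tilde\Psi(x)=\max(\Psi(x),x)$. Since $\Psi(x)/x$ is non-decreasing, either $\Psi\le0$ everywhere or $\tilde\Psi\le C\Psi$ for large $x$. In both cases $\int_1^\infty dx/\tilde\Psi=\infty$. Let

$$f_R(z)=\int_1^R\frac{e^{-xz}}{\tilde\Psi(x)}\,dx .$$

Then $f_R(z)\le1/z$, $z|f_R'(z)|\le1$ and $z^2f_R''(z)\le1$. By (6),

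$$\mathcal L_0f_R(z)\le\int_0^\infty(z+Cz^2x)e^{-xz}\,dx=1+C.$$

If $S$ has no large jumps, (7) gives $\mathcal Lf_R\le C'$ uniformly in $R$. Hence, by (5),

$$f_R(0)\,\mathbb P_z(T_0\le t\wedge\tau_n)\le1/z+C't.$$

Since $f_R(0)\to\infty$ as $R\to\infty$, we get $T_0=\infty$ a.s. Large jumps are restored as in Lemma 2.

**Suppose (G) holds.** We prove a quantitative statement: there is $x_0>0$ such that

$$\mathbb E_ze^{-T_0}\ge\frac1{2e}\,e^{-x_0z}\qquad\text{for all }z\in[0,\infty).\tag{9}$$

For large $R$, the function

$$F(z)=\int_R^\infty\frac{1-e^{-xz}}{\Psi(x)}\,dx$$

belongs to $\mathcal B$, and $\mathcal L_0F(z)\le-e^{-Rz}$ by (6). Choose $R$ with $KF(\infty)\le e^{-1/2}-\frac12$, and put $a=1/(2R)$. Then $\mathcal LF\le-\frac12$ on $(0,a]$. For $z<a$, apply (5) at $1\wedge T_\varepsilon\wedge\tau_a$ and let $\varepsilon\to0$:

$$F(a)\,\mathbb P_z(\tau_a\le1)+\tfrac12\mathbb P_z(T_0\wedge\tau_a>1)\le F(z).$$

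Since $F(0+)=0$, there is $a_0>0$ such that $\mathbb P_z(T_0\le1)\ge\frac12$ for all $z\le a_0$.

Next, convexity of $e_x$ gives $\mathcal Ee_x(z)\ge-(|\beta|xz+\bar\nu)e_x(z)$. Therefore

$$\mathcal Le_x(z)\ge\big(z(\Psi(x)-|\beta|x)-\bar\nu\big)e_x(z).$$

Under (G), $\Psi(x)/x\to\infty$. So there is $x_0$ with $\mathcal Le_{x_0}\ge e_{x_0}$ on $[a_0,\infty)$. Formula (5) with $\lambda=1$ gives

$$e^{-x_0z}\le\mathbb E_ze^{-T_{a_0}}+e^{-t}+e^{-x_0n}.$$

Let $t,n\to\infty$ and apply the strong Markov property at $T_{a_0}$. This proves (9). ∎

## 5. Construction of the Feller extension

### 5.1 The dual process

The coefficients of (2) are locally Lipschitz on $(0,\infty)$. So there is a unique solution until it leaves every compact subset of $(0,\infty)$. Its generator is

$$\hat{\mathcal L}g=\Sigma g''-\Psi g'+\mathcal Eg .$$

Without large jumps, $g(y)=1+y^2$ satisfies $\hat{\mathcal L}g\le Cg$. So $U$ stays bounded on bounded time intervals, and restoring the large jumps does not change this. Put

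$$\vartheta_\varepsilon=\inf\{t:U_t\le\varepsilon\},\qquad\vartheta=\lim_{\varepsilon\to0}\vartheta_\varepsilon,$$

and set $U_t=0$ for $t\ge\vartheta$. Since the jumps of $S$ exceed $-1$, we have $U_{\vartheta_\varepsilon}>0$ on $\{\vartheta_\varepsilon<\infty\}$.

**Lemma 3.** If $Z$ does not explode, then $\mathbb E_ze^{-xZ_t}=\mathbb E^xe^{-zU_t}$ for all $x>0$ and $0\le z<\infty$.

*Proof.* The case $z=0$ is trivial, so let $z>0$. The quantity $\mathcal Ee_y(z)$ depends only on the product $yz$. Together with (6), this gives

$$\ell(z,y):=\mathcal Le_y(z)=\hat{\mathcal L}e_z(y).$$

This function is bounded in $y$ and vanishes at $y=0$. Itô's formula up to $\vartheta_\varepsilon$, followed by $\varepsilon\to0$, gives

$$\mathbb E^xe^{-zU_t}=e^{-xz}+\int_0^t\mathbb E^x\ell(z,U_r)\,dr .$$

Let $h(z)=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E^xe^{-zU_t}\,dt$ with $\lambda>0$. This is the Laplace transform of a probability measure on $[0,\infty)$, so $h(0+)=1$. The last display gives $\lambda h-\mathcal Lh=\lambda e_x$ on $(0,\infty)$.

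Apply (5) to $h$, and let $n\to\infty$, $t\to\infty$ and $a\to0$. Since $\zeta=\infty$,

$$h(z)=\mathbb E_ze^{-\lambda T_0}+\lambda\mathbb E_z\int_0^{T_0}e^{-\lambda t}e^{-xZ_t}\,dt=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E_ze^{-xZ_t}\,dt .$$

Both sides of the asserted identity are right-continuous in $t$. Uniqueness of Laplace transforms finishes the proof. ∎

### 5.2 Truncation

For $k\ge1$, replace $\mu$ by its restriction to $(0,k]$. Denote the resulting objects by $\Psi_k$, $\mathcal L^k$, $Z^k$ and $U^k$, and construct them from the same noises as $Z$ and $U$. Then

$$0\le\Psi_k-\Psi\le\mu(k,\infty)\longrightarrow0.\tag{10}$$

By Lemma 2, $Z^k$ does not explode.

We claim that, for fixed $t$ and $x$,

$$\sup_{0\le z<\infty}\big|e^{-zU_t^k}-e^{-zU_t}\big|\longrightarrow0\quad\text{in probability.}\tag{11}$$

While both processes are positive, $D=U-U^k$ solves the linear equation

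$$dD_t=D_{t-}\,dY_t+(\Psi_k-\Psi)(U_t^k)\,dt,\qquad D_0=0 .$$

Here $dY_t=\alpha_t\,dt+\alpha'_t\,dB_t+dS_t$, where $\alpha,\alpha'$ are the locally bounded difference quotients of $-\Psi$ and $\sqrt{2\Sigma}$. The stochastic exponential of $Y$ is positive, so variation of constants gives $D\ge0$. Hence $U^k$ is absorbed no later than $U$, and the supremum in (11) is zero on $\{\vartheta\le t\}$.

On $\{t<\vartheta\}$, the path of $U$ on $[0,t]$ lies in a compact subset of $(0,\infty)$. Localisation, (10) and the stability of equations with Lipschitz coefficients [16, Chapter V] give $U_t^k\to U_t$ in probability on this event. Since $|e^{-zy}-e^{-zy'}|\le|\log y-\log y'|$, claim (11) follows.

### 5.3 The limit

Let $P_t^k$ be the semigroup of $Z^k$. By Lemma 3, $P_t^ke_x(z)=\mathbb E^xe^{-zU_t^k}$, which extends continuously to $z\in[0,\infty]$. By Stone–Weierstrass, $1$ and the $e_x$ span a dense subspace of $C[0,\infty]$. So $P_t^k$ is a positive conservative contraction semigroup on $C[0,\infty]$.

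By (11), $P_t^k$ converges strongly for each $t$. The limit $\bar P_t$ is again such a semigroup, and it satisfies (3). These semigroups are strongly continuous, because $U_t^k$ and $U_t$ tend to $x>0$ as $t\to0$. They are therefore Feller.

Let $\bar Z$ be the Feller process with semigroup $\bar P_t$. Strong convergence of Feller semigroups implies weak convergence of the processes in the Skorokhod space [4, Theorem 4.2.5]. Thus $Z^k\Rightarrow\bar Z$ from every finite starting point.

To identify $\bar Z$ before it reaches $\infty$, consider

$$\Gamma(\omega)=\chi\Big(\sup_{r\le t}\omega_r\Big)f(\omega_{t_1},\dots,\omega_{t_j}),\qquad t_1,\dots,t_j\le t,$$

where $f$ and $\chi$ are continuous and $\chi$ vanishes on $[n,\infty]$. A Feller process has no fixed discontinuities, so $\mathbb E_z\Gamma(Z^k)\to\mathbb E_z\Gamma(\bar Z)$.

By pathwise uniqueness, $\Gamma(Z^k)=\Gamma(Z)$ unless $N$ has an atom in $[0,t]\times[0,n]\times(k,\infty)$. That event has probability at most $tn\,\mu(k,\infty)\to0$. Hence $\mathbb E_z\Gamma(\bar Z)=\mathbb E_z\Gamma(Z)$. Letting $\chi\uparrow\mathbf 1_{[0,\infty)}$ shows that the two killed processes have the same law.

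## 6. Behaviour at infinity

### Proof of Theorem B(1) when $J<\infty$

In this case $\int_0^1s<\infty$. For $\delta\in(0,1)$ let $F_\delta=\int_0^\delta s(y)G_{y,1}\,dy\in\mathcal B$. By (8),

$$\mathcal L_0F_\delta(z)=ze^{-z}\int_0^\delta s(y)\,dy-(1-e^{-\delta z}).$$

Put $\kappa_\delta=\int_0^\delta s+KF_\delta(\infty)$, which tends to $0$ as $\delta\to0$. By (6), (10) and Lemma 1,

$$\mathcal L^kF_\delta\le\mathcal LF_\delta\le\kappa_\delta-(1-e_\delta).$$

Apply (5) to $Z^k$, then let $k\to\infty$ and $z\to\infty$. This gives

$$\int_0^t\mathbb P_\infty(\bar Z_r=\infty)\,dr\le\int_0^t\bar P_r(1-e_\delta)(\infty)\,dr\le F_\delta(\infty)+\kappa_\delta t .$$

Letting $\delta\to0$, we find $\mathbb P_\infty(\bar Z_r<\infty)=1$ for almost every $r$.

By (3), for every $z\in[0,\infty]$,

$$\mathbb P_z(\bar Z_t<\infty)=\lim_{x\to0}\mathbb E^xe^{-zU_t}\ge\lim_{x\to0}\mathbb P^x(\vartheta\le t)=\mathbb P_\infty(\bar Z_t<\infty).$$

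The last quantity is non-decreasing in $t$, so it equals $1$ for every $t>0$. ∎

### Proof of Theorem B(1) when $J=\infty$

For $0<\varepsilon<\delta<1$ let $F=\int_\varepsilon^\delta s(y)G_{y,\delta}\,dy$. Its measure $\pi$ is carried by $[\varepsilon,\delta]$, and $F(\infty)\to\infty$ as $\varepsilon\to0$. By (8), $\mathcal L_0F\ge-1$. By (6), (10) and Lemma 1,

$$\mathcal L^kF\ge-1-KF-\mu(k,\infty)F(\infty)/\varepsilon .$$

For large $k$ this gives $\mathcal L^k(F+2)\ge-K(F+2)$. Formula (5) with $\lambda=-K$ then yields

$$\mathbb E_zF(Z_t^k)+2\ge e^{-Kt}F(z).$$

Use $F\le F(\infty)(1-e_\delta)$, and let $k\to\infty$ and $z\to\infty$. By (3),

$$\mathbb P^\delta(\vartheta>t)=1-\bar P_te_\delta(\infty)\ge e^{-Kt}-2/F(\infty).$$

Letting $\varepsilon\to0$ gives $\mathbb P^\delta(\vartheta\le t)\le1-e^{-Kt}$ for every $\delta\in(0,1)$.

For any $x>0$, the strong Markov property at $\vartheta_\delta$ now gives

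$$\mathbb P^x(\vartheta\le t)\le(1-e^{-Kt})\,\mathbb P^x(\vartheta_\delta\le t).$$

As $\delta\to0$, the events $\{\vartheta_\delta\le t\}$ decrease to $\{\vartheta\le t\}$. Hence $\mathbb P^x(\vartheta\le t)=0$. By (3), $\infty$ is absorbing. ∎

### Proof of Theorem B(2) and B(3)

The state $0$ is absorbing for $\bar Z$. Letting $x\to\infty$ in (3) gives the law of $\bar T_0$.

Assume (G) and $J<\infty$. The Markov property at time $1$, (9) and (3) give, for every $z\in[0,\infty]$,

$$\mathbb E_ze^{-\bar T_0}\ge\frac1{2e^2}\,\mathbb E_ze^{-x_0\bar Z_1}\ge\frac1{2e^2}\,\mathbb E_\infty e^{-x_0\bar Z_1}=:2p .$$

By part (1), $p>0$. Choose $t_0$ with $e^{-t_0}\le p$. Then $\mathbb P_z(\bar T_0\le t_0)\ge p$ for all $z$, so $\mathbb P_z(\bar T_0>jt_0)\le(1-p)^j$ for all $j\ge1$. This proves (2).

If also $I=\infty$, then $Z$ and $\bar Z$ have the same law from finite starting points. This gives sufficiency in (3).

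Conversely, suppose $\sup_{z<\infty}\mathbb E_zT_0<\infty$. Extinction and explosion are disjoint events, so Theorem A gives (G) and $I=\infty$. If $J$ were infinite, then for every $t$,

$$\mathbb P_z(T_0\le t)\le\bar P_te_1(z)\longrightarrow\bar P_te_1(\infty)=0\qquad(z\to\infty).$$

This contradicts the bound on $\mathbb E_zT_0$. ∎

### Proof of Corollary C

Choose $\delta\in(0,1)$ with $|\Psi|\le c/2$ on $[0,\delta]$. Since $\Sigma(x)\ge cx$, we have $s(y)/s(x)\le(x/y)^{1/2}$ for $0<y<x\le\delta$. Hence

$$m(x)\int_0^xs(y)\,dy\le2/c\qquad(x\le\delta).$$

So $J<\infty$ and $\int_0^1s<\infty$. Since $I\le M\int_0^1s$, and $I<\infty$ implies $M<\infty$, the conditions $I<\infty$ and $M<\infty$ are equivalent.

Theorem A now gives the explosion test and (a)⇒(b). Theorem B gives (b)⇒(c), and (c)⇒(a) is trivial.

If $M=\infty$, then $\bar Z$ is the required Feller extension. By the Feller property,

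$$\liminf_{z\to\infty}\mathbb P_z(T_a<t)\ge\mathbb P_\infty(\bar Z_{t/2}<a).$$

The right side tends to $1$ as $a\to\infty$, by Theorem B(1). ∎

## 7. Laplace transforms: proof of Theorem D

In this section $S=0$, so $\mathcal L=\mathcal L_0$.

### 7.1 The extremal solutions

Consider the linear system

$$u'=sv,\qquad v'=\lambda mu\qquad\text{on }(0,\infty).\tag{12}$$

Wherever $u>0$, the function $w=u'/u$ solves (4).

For $p>0$, let $(u_p,v_p)$ be the solution with $u_p(p)=1$ and $v_p(p)=0$. The function $v_p$ is increasing as long as $u_p>0$. It follows that $u_p\ge1$ everywhere and that $v_p(x)$ has the sign of $x-p$. So $w_p=u_p'/u_p$ solves (4) on all of $(0,\infty)$ and has the sign of $x-p$.

Distinct solutions of (4) do not cross. Hence $w_p$ decreases with $p$, every non-negative solution lies above all the $w_p$, and every non-positive solution lies below them.

Since $w_p(1)$ is monotone in $p$, the unit vector in the direction $(u_p(1),v_p(1))$ converges as $p\to0$ and as $p\to\infty$. The correspondingly rescaled solutions converge locally uniformly to non-zero solutions of (12) with $u\ge0$. The first limit has $v\ge0$ and the second has $v\le0$. A zero of $u$ would be a minimum of $u$, hence also a zero of $v$, which is impossible. So $u>0$ in both cases.

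The extremal solutions are therefore $w^+=\lim_{p\to0}w_p$ and $w^-=\lim_{p\to\infty}w_p$. Put $v^\pm=w^\pm u^\pm/s$. The pairs $(u^\pm,v^\pm)$ solve (12).

For $p<x\le1$ we have $v_p(x)/u_p(1)\le\lambda\int_0^xm$, because $u_p$ increases on $[p,1]$. Letting $p\to0$ shows that

$$M<\infty\quad\Longrightarrow\quad v^+(0+)=0.\tag{13}$$

We also need an integration by parts. Let $(u,v)$ be either pair, let $z>0$, and suppose that $\int_0^\infty e^{-z'x}m(x)u(x)\,dx<\infty$ for some $z'<z$. The function $u\phi_z=ze^{-xz}\Sigma mu$ is integrable, so it tends to $0$ along a sequence $x\to\infty$. It also tends to $0$ along a sequence $x\to0$, because $\int_0mu<\infty$ and $\int_0dx/\Sigma=\infty$. By (6),

$$\int_0^\infty\mathcal L_0e_x(z)\,m(x)u(x)\,dx=-\int_0^\infty u\,\phi_z'\,dx=z\int_0^\infty e^{-xz}v(x)\,dx.\tag{14}$$

### 7.2 Passage times

Write $(u,v)=(u^+,v^+)$ and $q=u/s$. Then

$$q'=v-\frac\Psi\Sigma\,q,\qquad v'=\frac{\lambda q}\Sigma .$$

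Fix $\varepsilon>0$. Since $\Sigma(x)\to\infty$, for large $x$ we have

$$(q+v/\varepsilon)'\le(z_*+2\varepsilon)(q+v/\varepsilon).$$

So $v(x)=O(e^{(z_*+2\varepsilon)x})$. Also $v$ is positive and increasing. Hence, for $z>z_*$,

$$h_\lambda(z)=z\int_0^\infty e^{-zx}v(x)\,dx=v(0+)+\lambda\int_0^\infty e^{-zx}m(x)u(x)\,dx$$

is finite, positive, smooth and decreasing, with $h_\lambda(\infty)=v(0+)$. By (14), $\mathcal L_0h_\lambda=\lambda h_\lambda$.

There are no negative jumps, so (5) gives, for $z_*<a\le z<n$,

$$h_\lambda(z)=h_\lambda(a)\,\mathbb E_z[e^{-\lambda T_a};T_a<\tau_n]+\mathbb E_z[e^{-\lambda\tau_n}h_\lambda(Z_{\tau_n});\tau_n<T_a].$$

The last term is at most $h_\lambda(n)\mathbb E_ze^{-\lambda\tau_n}$, which tends to $v(0+)\,\mathbb E_ze^{-\lambda\zeta}$. This limit is always zero:

- if $I=\infty$, then $\zeta=\infty$ by Theorem A;
- if $I<\infty$, then $M<\infty$, and $v(0+)=0$ by (13).

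This proves the formula for $a>z_*$. If $z_*=0$, let $a\downarrow0$. Theorem A(2) then shows that $h_\lambda(0+)$ is finite exactly under (G).

### 7.3 The explosion time

Assume $I<\infty$, and write $u=u^-$ and $V=-v^-\ge0$. Then $V'=-\lambda mu$. For $x<1$,

$$u(x)=1+\int_x^1sV\le1+V(x)\int_x^1s .$$

Consequently

$$-\big(\log(1+V)\big)'(x)\le\lambda m(x)\Big(1+\int_x^1s\Big).$$

The integral of the right side over $(0,1)$ is $\lambda(M+I)<\infty$. Thus $V(0+)<\infty$, and $\pi(dx)=\lambda m(x)u(x)\,dx$ is a finite measure on $(0,\infty)$.

Let $F\in\mathcal B$ correspond to $\pi$. Since $V(x)=V(\infty)+\pi(x,\infty)$, identity (14) gives

$$\mathcal L_0F=\lambda F+\lambda V(\infty).$$

On the other hand, (6) and dominated convergence give

$$\mathcal L_0F(z)\le C\int z(1+x)e^{-xz}\,\pi(dx)\longrightarrow0\qquad(z\to0).$$

So $V(\infty)=0$ and $\mathcal L_0F=\lambda F$.

Apply (5), and let $t\to\infty$ and $a\to0$. Since $F(0+)=0$, we obtain $F(z)=\mathbb E_z[e^{-\lambda\tau_n}F(Z_{\tau_n})]$. Letting $n\to\infty$ gives $F(z)=F(\infty)\,\mathbb E_ze^{-\lambda\zeta}$, which is part (2).

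### 7.4 The mean extinction time

Assume (G), $I=\infty$ and $J<\infty$. For large $y$, $\Psi$ is positive and increasing on $[y,\infty)$. Since $(1/s)'=-\Psi m$, we have

$$\int_y^\infty m(x)\,dx\le\frac1{\Psi(y)s(y)} .$$

Together with (G) and $J<\infty$, this shows that

$$H=\int_0^\infty s(y)G_{y,\infty}\,dy$$

belongs to $\mathcal B$. As $s$ is eventually increasing, $\phi_z(\infty)=0$. By (8),

$$\mathcal L_0H(z)=-\int_0^\infty ze^{-yz}\,dy=-1 .$$

By Theorems A and B, $\zeta=\infty$ and $T_0<\infty$ a.s. Since $H$ is bounded and $H(0+)=0$, formula (5) gives $\mathbb E_zT_0=H(z)$ for $z<\infty$.

Finally, by the Markov property and Theorem B(1),

$$\mathbb E_\infty\bar T_0=\mathbb E_\infty[\bar T_0\wedge t]+\bar P_tH(\infty).$$

The right side tends to $H(\infty)$ as $t\to0$. ∎
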